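# Fully-Dynamic Bin Packing with Competitive Repacking

Claude

*Autonomous unpublished manuscript*

> *"It is a bad plan that admits of no modification."* – Publilius Syrus

**Abstract.** In fully-dynamic bin packing, items arrive and depart, and each item can be moved between bins at a cost. Known algorithms bound the total movement by a multiple of the cost of the updates. Under unit costs, no such bound is possible with fewer than $1.387\cdot OPT$ bins. We show that one can instead come close to the best possible tradeoff on *every input*, for *every target number of bins*.

Given arbitrary bin budgets $B_t$, revealed online, our deterministic algorithm uses $(1+\varepsilon)B_t+O_\varepsilon(1)$ bins at each time $t$. It makes only $\mathrm{poly}(\varepsilon^{-1})$ times as many moves as the best offline schedule that respects the budgets. For arbitrary movement costs we lose a factor doubly logarithmic in the spread of the costs, and the additive term is polylogarithmic in the spread. Both losses disappear if bins are enlarged by a factor of $1+\varepsilon$. We also show that a polynomial dependence on $\varepsilon^{-1}$ is necessary, already with two distinct costs.

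## 1 Introduction

A storage provider that keeps its files on few disks must repeatedly decide whether a round of migrations is worthwhile. The answer depends on the workload. On one workload, a nearly perfect packing can be kept for a long time by choosing well where to leave free space. On another, every tight packing soon has to be dismantled. The provider does not know in advance which workload it faces, and would like to do almost as well as if it did.

Formally, at each time $t$ an item arrives or departs. Item $e$ has a size $s_e\in(0,1]$ and a *movement cost* $c_e>0$. Let $\mathcal I_t$ be the set of items present at time $t$, and $OPT(\mathcal I_t)$ the least number of unit bins that hold them. A *schedule* specifies a packing of each $\mathcal I_t$. It pays $c_e$ whenever it puts $e$ into a bin, including the first time. Its *movement* is the total paid, which is at least $C=\sum_e c_e$.

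Gupta, Guruganesh, Kumar and Wajc [12] asked for optimal tradeoffs between bins and movement, and studied them in the worst case. For unit costs they showed that movement $O(C)$ is achievable at every asymptotic ratio above a constant $\alpha\approx1.387$, and at none below it. This leaves open what to do when $38\%$ more disks is unacceptable. Some inputs then force enormous movement, and the most one can ask is to move little more than the input requires.

**Definition 1.1.** Suppose that each update comes with a *budget* $B_t\ge OPT(\mathcal I_t)$. A schedule is *admissible* if it uses at most $B_t$ bins at each time $t$. An online algorithm has *bin ratio* $a$, *additive term* $\beta$ and *competitive recourse* $\gamma$ if, on every input,

1. it uses at most $aB_t+\beta$ bins at each time $t$, and
2. its movement is at most $\gamma$ times that of every admissible schedule.

The admissible schedule may depend on the entire future. The budgets may be $OPT(\mathcal I_t)$, any larger multiple of it, or simply the number of disks available at the time.

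**Related Work.** When costs equal sizes, ratio $1+\varepsilon$ is achievable with bounded recourse [8, 14, 3, 12]. For unit costs, the lower bound $\alpha$ is due to Balogh et al. [2]. It was matched in [12] and, independently, by Feldkord, Feldotto and Riechers; see the merged paper [9]. For general costs, [12] obtains ratio $1.589$. Mellou, Molinaro and Zhou [15] treat fewer than one move per item, and the objective of total bin usage time. None of these works compares the movement with that of the best schedule for the given input.

Bhattacharya, Buchbinder, Levin and Saranurak [4] gave a general approach to competitive recourse, by chasing packing and covering constraints. Their applications include set cover, load balancing and matching. Feldman, Kehne, Levin and Sarkar [10] added matroid and knapsack constraints. Outside of sparse special cases, these results lose factors polylogarithmic in the instance size. General convex body chasing [1, 16] loses a factor linear in the dimension. Configuration programs were used for competitive migration in graph partitioning by Henzinger et al. [13]. We know of no earlier competitive recourse bound for bin packing, other than those implied by a bound of $O(C)$.

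### 1.1 Our Results

Throughout, $\varepsilon^{-1}\ge4$ is an integer. An item is *large* if its size exceeds $\varepsilon^2$, and *small* otherwise. All our algorithms are deterministic. Appendix A lists our bounds next to the earlier ones.

**Unit and Concave Costs.** Our main result has no dependence on the number of items, on their sizes, or on the length of the input.

**Theorem 1.2 (Constant Competitive Recourse).** *Suppose $c_e=c(s_e)$, where $c(s)$ is nondecreasing and $c(s)/s$ is nonincreasing. There is an online algorithm with bin ratio $1+O(\varepsilon)$, additive term $\varepsilon^{-O(\varepsilon^{-2})}$ and competitive recourse $O(\varepsilon^{-13}\log\varepsilon^{-1})$.*

This covers unit costs, and also a fixed overhead plus a cost per byte. Suppose that on some family of inputs a clairvoyant can maintain asymptotic ratio $a$ with movement $O(C)$. Then an online algorithm can maintain ratio $a+\varepsilon$ with movement $O_\varepsilon(C)$, without knowing the family. Where the clairvoyant needs unbounded recourse, the online algorithm still stays within a constant factor of it.

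**General Costs.** Let $\Delta$ be a known bound on the ratio between the costs of two *large* items. The costs of small items are unrestricted.

**Theorem 1.3 (General Costs).** *Under arbitrary movement costs, there are online algorithms with bin ratio $1+O(\varepsilon)$ and the following guarantees.*

*(a) Additive term $(\varepsilon^{-1}\log 2\Delta)^{O(\varepsilon^{-2})}$ and competitive recourse $O\big(\varepsilon^{-13}(\log\varepsilon^{-1}+\log\log4\Delta)\big)$.*

*(b) The bounds of Theorem 1.2, with no dependence on $\Delta$, if the algorithm's bins have capacity $1+\varepsilon$.*

**Paying for Bins.** Suppose that each nonempty bin also incurs a rent $r_t\ge0$ at time $t$, revealed online. Budgets may now be infinite. Our algorithms then choose how many bins to use, and lose only a $1+O(\varepsilon)$ factor on the rent.

**Theorem 1.4 (Rent plus Movement).** *In each setting above, let $\beta$ and $\gamma$ be the stated additive term and competitive recourse. The algorithm can keep its bound on the number of bins $b_t$, and have movement $M$ such that*
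$$\sum_t r_tb_t+M\ \le\ \sum_t r_t\big((1+O(\varepsilon))\,b^*_t+\beta\big)+\gamma M^*$$
*for every admissible schedule with $b_t^*$ bins at time $t$ and movement $M^*$.*

**Lower Bound.** The ratio in Theorem 1.3(a) must be polynomial in $\varepsilon^{-1}$.

**Theorem 1.5 (Polynomial Loss is Necessary).** *Every online algorithm, even a randomized one, with bin ratio $1+\varepsilon$ and an additive term depending only on $\varepsilon$ has expected competitive recourse $\Omega(\varepsilon^{-1/4})$. This holds even if all sizes exceed $1/5$, there are only two distinct costs, and $\Delta\le\varepsilon^{-1}$.*

We do not know whether the dependence on $\Delta$ in Theorem 1.3(a) is needed, nor whether Theorem 1.5 holds for unit costs. We have not optimized the exponents, and we make no claim about running time.

### 1.2 Techniques and Approaches

**Few Kinds of Items.** Chasing a linear program costs a factor logarithmic in its dimension, so we need few kinds of items. Rounding sizes is not enough. Even under unit costs, small items have unboundedly many ratios of cost to size, and a good schedule treats these differently.

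Following [12], we sort small items by this ratio and keep departed items as ghosts. We then cut the sorted list into layers of geometrically growing volume, and treat each layer as a group of identical *slots*. To compare with an offline schedule, we let each group follow the items two layers before it, which are at least as expensive per unit of volume. There may be many groups, but only a constant number have any given order of cardinality. Groups of very different cardinalities need not share bins.

**An LP over Prefixes.** The usual configuration LP does not reflect movement costs, since replacing one cheap item changes the configuration of a bin that may hold expensive ones. We list each bin from its most expensive slot to its cheapest, and keep a variable for every *prefix* of such a list. A weighted $\ell_1$ norm on these variables then captures movement up to $\mathrm{poly}(\varepsilon^{-1})$ factors.

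**Chasing and Rounding.** We follow this LP with a shifted entropy regularizer, a method from [7, 5] that [4] combined with resource augmentation. The prefix constraints are neither packing nor covering constraints. We therefore track a point that merely *dominates* a slightly shrunken solution, and this has a short analysis. The tracked point need not be a packing. We round it by giving each slot a prefix as a tag and joining slots whose tags fit together.

The lower bound is in §2 and the algorithm in §3. Proofs omitted there are in Appendices B and C.

## 2 Impossibility Results

We encode in bin packing a Hadamard-type construction for convex body chasing (see [6, 4]). Expensive items represent a point in $\mathbb R^d$, and cheap items test one linear equation at a time.

**The Instances.** Let $d=\Theta(\varepsilon^{-3/5})$ be a power of two. Let $A=\lceil2\sqrt{d\ln d}\rceil$, and let $N$ be a large multiple of $2A$. Let $h_1,\dots,h_{d-1}\in\{\pm1\}^d$ be orthogonal to each other and to the all-ones vector. Put $S_i=\{j:h_{ij}=1\}$.

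Let $Z=40d$, and scale bins to capacity $800Z$. The budget is always $dN$. First the following items arrive, each of cost $1$:

- $N$ items of size $p_j=201Z+4j$, for each $j\in[d]$;
- $dN/2$ items of each of the sizes $q_0=205Z$ and $q_1=205Z+1$.

Then come rounds $i=1,\dots,d-1$. Round $i$ draws an independent uniform sign $\xi_i$ and sets
$$X_i=\frac{dN}4+\xi_i\frac{dN}{4A}.$$
The following items, each of cost $1/d$, all arrive and then all depart:

- $N$ items of size $u_j=225Z-4j+\mathbf 1[j\in S_i]$, for each $j\in[d]$;
- items of size $v_\tau=169Z-\tau$ for $\tau=0,1,2$, numbering $X_i$, $dN-2X_i$ and $X_i$ respectively.

At the peak of a round the items have total size exactly $dN$ bins. So a near-optimal packing consists mostly of full bins, and these have a rigid form.

**Lemma 2.1.** *Every bin holds at most four items. A bin is full exactly when its sizes are $p_j,q_b,u_j,v_\tau$ with $\tau=b+\mathbf 1[j\in S_i]$.*

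Round $i$ thus forces about $X_i$ of the items $p_j$ with $j\in S_i$ to sit beside a $q_1$. An online algorithm cannot predict $\xi_i$, and pays $\Omega(dN/A)$ per round. By orthogonality, a single pairing of the expensive items usually serves all rounds. This gives Theorem 1.5; see Appendix B.

## 3 Matching Algorithmic Results

Write $V_t$ for the total size of $\mathcal I_t$. Every packing of $\mathcal I_t$ has at least $V_t$ bins. Set $k=\varepsilon^{-2}$ and $\eta=\varepsilon^3$. Constants hidden by $O(\cdot)$ are absolute.

### 3.1 From Items to Slots

We store most items in slots, and pack the slots into bins.

**Definition 3.1 (Slot System).** A *group* $g$ consists of $n_g\ge1$ slots, each of size $s_g\in[\varepsilon^2,1]$ and weight $w_g>0$. These numbers are fixed from the group's birth to its death. Each group is designated large or small, and small groups have $s_g=\varepsilon$. Every present item is either in a slot of a live group or in a set called the *spill*.

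At its birth, $g$ receives numbers $m(e,g)\ge0$ for the items then present, with $\sum_e m(e,g)\le n_g$. Item $e$ *backs* $g$ if $m(e,g)>0$. The *free count* of $g$ at time $t$ is $f_g=n_g-\sum_{e\in\mathcal I_t}m(e,g)$.

The system has *width* $D\ge1$ if (P1)–(P4) hold for the live groups after every update, and (P5) holds over the whole input.

- **(P1)** The items in a slot of $g$ have total size at most $s_g$ and total cost at most $w_g$.
- **(P2)** For each $j$, at most $D$ groups have $2^j\le n_g<2^{j+1}$.
- **(P3)** A large item $e$ backs at most one group $g$. This group is large, $s_g\le s_e$, and $m(e,g)\le1$. A small item backs only small groups, and $\varepsilon\sum_g m(e,g)\le s_e$. Every item satisfies $\sum_g m(e,g)w_g\le4c_e$.
- **(P4)** The total size of the spill and the sum $\sum_g f_gs_g$ are both $O(\varepsilon V_t+D)$.
- **(P5)** The total cost of putting items into slots or into the spill is $O(\varepsilon^{-3}C)$. So is $\sum_g w_gn_g$, taken over all groups ever born.

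Backing is used only in the analysis, where a slot follows the items that back it. These need not be the items that it contains. By (P3) and (P4), the number of live slots is
$$N_t=O\big(\varepsilon^{-2}(V_t+D)\big).\tag{1}$$

**Lemma 3.2.** *A slot system of width $O(\varepsilon^{-3}\log2\Delta)$ can be maintained online. If the large items have at most $q\ge1$ distinct sizes, then width $O(q/\varepsilon)$ is achievable, whatever the costs.*

We describe the construction here and verify it in Appendix C.1.

**Dealing With Large Items.** Treat each cost class $(2^{j-1},2^j]$ separately, using linear grouping [11]. To *rebuild* a class with $n$ present items, kill its groups and sort its items by nonincreasing size. Cut the list into blocks of $\lceil\varepsilon^3n\rceil$ items, the last possibly shorter.

Each block becomes a large group of weight $2^j$, with one slot per item. Its slot size is the largest size in the block. Each group but the first is backed by $n_g$ items of the preceding block, with $m(e,g)=1$.

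New items go to the spill. We rebuild once the class has had more than $\varepsilon^3n$ updates since its last rebuild, where initially $n=0$.

**Dealing With Small Items.** Give each small item the *length* $\ell_e=s_e/((1-\varepsilon)\varepsilon)$, and use small groups of slot size $\sigma=\varepsilon$. The same construction handles large items of one common size $s$, using large groups, $\ell_e=1$ and $\sigma=s$. The *density* $\rho_e$ is the least power of two that is at least $c_e/\ell_e$.

We keep a stack of items in nonincreasing order of density. They occupy consecutive half-open intervals of lengths $\ell_e$ that cover $[0,S)$. An arriving item waits in the spill, and a departing stack item stays on the stack as a *ghost*. Waiting items and ghosts are *stale*.

Let $U_\rho$ be the total length of the stale items of density $\rho$. Let $K_\rho$ be the sum of $\rho_e\ell_e$ over the stack items of density at most $\rho$. While $\rho U_\rho>\varepsilon K_\rho$ for some $\rho$, we *rebuild*: we pop all items of density at most $\rho$, and push all present items of density at most $\rho$ in sorted order.

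*Layer* $i\ge0$ is the interval $[a_i,a_{i+1})$, where
$$a_0=0,\qquad a_{i+1}-a_i=n_i=\lceil(1+\varepsilon)^i/\varepsilon\rceil.$$
An item *starts* at its left endpoint. Present items that start in layer $0$ or $1$ are kept in the spill. A group for layer $i\ge2$ has one slot for each of the layer's $n_i$ unit intervals, which holds the present items starting there. Groups are managed by two rules.

1. Suppose a pushed item $e$ starts in layer $i\ge2$, and this layer has no live group of weight at least $2\rho_e$. Kill the layer's group, if any, and create one of weight $2\rho_e$. Each present stack item backs the new group by $1-\varepsilon$ times the length of its overlap with layer $i-2$.
2. When a pop makes $S<a_{i-1}$, kill the group of layer $i$.

### 3.2 The Prefix LP

From now on we consider only groups that are live at the end of some update. Order them by nonincreasing weight, breaking ties by order of birth.

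Each group receives for its lifetime a *label* $(\lfloor\log_2n_g\rfloor,i)\in\mathbb Z\times[D]$ that no other live group has. This is possible by (P2). Two labels are *close* if their first entries differ by at most $\lambda=\lceil\log_2(D/\eta)\rceil$.

A *word* is a nonempty sequence of at most $k$ labels in which consecutive labels are close. Its *children* are the words that extend it by one label. Let $\mathcal W_g$ be the set of words ending in the label of $g$. All these sets have the same cardinality,
$$W=\sum_{i<k}\big(D(2\lambda+1)\big)^i=(D/\varepsilon)^{O(k)},$$
however many groups are live. Put $L=\ln(W+1)$.

A word is *valid* at time $t$ if its labels belong to live groups, these appear in the fixed order (repetitions allowed), and their sizes sum to at most $1$. A *fractional packing* is a vector $y\ge0$, supported on valid words, with
$$\sum_{v\in\mathcal W_g}y_v=n_g\quad\text{for each live }g,\qquad\sum_{u\text{ child of }v}y_u\le y_v\quad\text{for each valid }v.$$
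Here $y_v$ counts the bins whose list of slots begins with $v$. The number of bins, $|y|$, is the sum of $y_v$ over words of length one.

Labels are reused. So when comparing different times we index coordinates by pairs $(g,v)$ with $v\in\mathcal W_g$, and set the coordinates of non-live groups to zero. Define
$$\|y\|=\sum_g w_g\sum_{v\in\mathcal W_g}|y_{g,v}|,\qquad \mathrm{Move}(y)=\sum_t\|y^t-y^{t-1}\|,\qquad y^0=0.$$
Births alone show that $\mathrm{Move}(y)\ge\sum_g w_gn_g$ for every sequence of fractional packings.

The slot system is built with no knowledge of the offline schedule. Still, its LP can imitate every schedule.

**Lemma 3.3 (The LP Follows Any Schedule).** *There is an absolute constant $\kappa$ with the following property. For every schedule with $b_t^*$ bins at time $t$ and movement $M^*$, there are fractional packings $\tilde y^t$ with*
$$|\tilde y^t|\le(1+\kappa\varepsilon)b^*_t+\kappa D\qquad\text{and}\qquad\mathrm{Move}(\tilde y)=O(\varepsilon^{-6}M^*).$$

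The proof is in Appendix C.2.

### 3.3 Chasing the LP

Let $\delta_g=n_g/W$, $\Lambda=12k/\eta$ and $B'_t=(1+\kappa\varepsilon)B_t+\kappa D$. For $v\in\mathcal W_g$, let $\hat x_v=x^{t-1}_v$ if $g$ was live at time $t-1$, and $\hat x_v=\delta_g$ otherwise. At time $t$ we take an optimal solution $(x^t,y^t)$ of the convex program
$$\begin{aligned}
\text{minimize}\quad& r_t|y|+\Lambda\sum_g w_g\sum_{v\in\mathcal W_g}(x_v+\delta_g)\ln\frac{x_v+\delta_g}{\hat x_v+\delta_g}\\
\text{subject to}\quad& y\text{ is a fractional packing},\qquad |y|\le B'_t,\\
& x\ge(1-\eta)y,\qquad \sum_{v\in\mathcal W_g}x_v=n_g\ \text{ for each live }g.
\end{aligned}$$
The program is feasible, by Lemma 3.3 applied to any admissible schedule.

**Lemma 3.4 (Chasing).** *For all fractional packings $\tilde y^t$ with $|\tilde y^t|\le B'_t$,*
$$\sum_t r_t|y^t|+3k\,\mathrm{Move}(x)\ \le\ \sum_t r_t|\tilde y^t|+3\Lambda L\,\mathrm{Move}(\tilde y).$$

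*Proof.* Fix $t$, and put
$$\theta^t_v=w_g\ln\frac{x^t_v+\delta_g}{\hat x_v+\delta_g},\qquad \mu^t_g=-\min_{v\in\mathcal W_g}\theta^t_v .$$
Both $x^t_v+\delta_g$ and $\hat x_v+\delta_g$ sum to $2n_g$ over $\mathcal W_g$. Hence $\mu^t_g\ge0$. The inequality $a-b\le a\ln(a/b)$ gives
$$w_g\sum_{v\in\mathcal W_g}|x^t_v-\hat x_v|=2w_g\sum_{v\in\mathcal W_g}(\hat x_v-x^t_v)^+\le4n_g\mu^t_g\tag{2}$$
and also
$$\sum_{v\in\mathcal W_g}\theta^t_v(x^t_v+\delta_g)\ge0.\tag{3}$$

Obtain $u$ from $(1-\eta)\tilde y^t$ by adding, for each $g$, mass $\eta n_g$ to a coordinate in $\mathcal W_g$ that minimizes $\theta^t$. The pair $(u,\tilde y^t)$ is feasible. First-order optimality gives
$$r_t|y^t|\le r_t|\tilde y^t|+\Lambda\langle\theta^t,u-x^t\rangle,$$
where the constant part of the gradient cancels because $u$ and $x^t$ have equal sums on each $\mathcal W_g$. Let $\zeta^t_v=(1-\eta)\tilde y^t_v+\delta_g$. By the choice of $u$ and by (3),
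$$r_t|y^t|+\Lambda\eta\sum_g n_g\mu^t_g\le r_t|\tilde y^t|+\Lambda\langle\theta^t,\zeta^t\rangle.\tag{4}$$

We sum the last inner product one group at a time. Let $g$ be live during $[t_0,t_1]$, and restrict all vectors to its coordinates. Put $\pi^t_v=w_g\ln(1+x^t_v/\delta_g)$ and $\pi^{t_0-1}_v=w_g\ln2$. These numbers lie in $[0,w_gL]$, and $\theta^t=\pi^t-\pi^{t-1}$. Summation by parts yields
$$\begin{aligned}
\sum_{t=t_0}^{t_1}\langle\theta^t,\zeta^t\rangle&\le\langle\pi^{t_1},\zeta^{t_1}\rangle+\sum_{t=t_0}^{t_1-1}\langle\pi^t,\zeta^t-\zeta^{t+1}\rangle\\
&\le w_gL\Big(2n_g+\sum_{t=t_0}^{t_1-1}\|\tilde y^{t+1}-\tilde y^t\|_1\Big).
\end{aligned}$$
Over all groups this totals at most $2L\,\mathrm{Move}(\tilde y)$.

Finally, by (2), and counting births and deaths,
$$\mathrm{Move}(x)\le4\sum_{t,g}n_g\mu^t_g+2\,\mathrm{Move}(\tilde y).$$
Multiply this by $3k=\Lambda\eta/4$ and combine it with the sum of (4) over $t$. Since $\eta/2\le L$, the lemma follows. ∎

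### 3.4 Rounding

The packings $y^t$ use few bins but may change abruptly. The points $x^t$ move slowly but need not be packings. Our rounding uses about as many bins as the former, and moves about as much as the latter.

**Lemma 3.5 (Rounding).** *Let $G_t$ be the number of live groups. The slots can be packed online into at most $|y^t|+2\eta N_t+6WG_t$ bins, so that the total weight of the slots moved is at most $3k\,\mathrm{Move}(x)$.*

*Proof.* For each coordinate $(g,v)$ keep an integer $z_v$, initially $0$. Decrease it while $z_v>x_v$, and increase it while $z_v\le x_v-2$. Then $0\le x_v-z_v<2$. Each increment lowers $(x_v-z_v-1)^+$ by one, and decrements leave this quantity at zero. So the number of increments is at most the total increase of $x_v$. There are no more decrements than increments.

Exactly $z_v$ slots of $g$ carry the *tag* $v$. We remove tags before adding new ones, so an untagged slot is always available. Each untagged slot has its own bin.

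Tagged slots are partitioned into *chains*, one per bin. Along a chain, each tag is a child of the previous tag, and weights do not increase. We maintain chains as follows.

- A newly tagged slot forms a chain by itself.
- When a slot loses its tag, it moves to a fresh bin. The slots after it in its chain move together to another fresh bin.
- Suppose the first tag of a chain $H'$ is a child of the last tag of a chain $H$, and the last tag of $H'$ is valid. Then move $H'$ into the bin of $H$ and append it. Repeat while possible.

After a join, the tags of the chain are consecutive prefixes of a valid word. Each tag ends in the label of its own slot's group. So the slots fit into one bin, and their weights do not increase. This stays true if the tags later become invalid.

*Movement.* Use the potential $k$ times the total weight of the first slots of all chains. A chain has at most $k$ slots, so the drop in potential pays for each join. Tagging a slot of $g$ raises the potential by $kw_g$. Untagging it costs at most $kw_g$, and raises the potential by at most $kw_g$. The total is at most $3k\,\mathrm{Move}(x)$.

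*Bins.* Let $e_v=|z_v-(1-\eta)y^t_v|$. Since $x^t\ge(1-\eta)y^t$, we have $\sum_v e_v\le\eta N_t+2WG_t$. We count three kinds of chains.

- Chains with an invalid last tag number at most $\sum_{v\text{ invalid}}e_v$.
- Chains whose first tag has length one number at most $|y^t|+\sum_{v\text{ of length one}}e_v$.
- Any other chain starts with a child of a valid word $p$. As no join is possible, each of the $z_p$ slots tagged $p$ then has a successor. So, for this $p$, the number of such chains is at most
$$\sum_{u\text{ child of }p}z_u-z_p\ \le\ e_p+\sum_{u\text{ child of }p}e_u .$$

Altogether there are at most $|y^t|+2\sum_v e_v$ chains. There are also at most $2WG_t$ untagged slots. ∎

### 3.5 Our Algorithm

For the spill we use the following known result.

**Theorem 3.6 ([12, Theorem 1.3 and §3]).** *Under general movement costs, there is a fully-dynamic algorithm that uses at most $1.589\cdot OPT+O(1)$ bins at all times, and whose movement is at most a constant times the total cost of the inserted items.*

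On each update, our algorithm updates the slot system, solves the convex program, and rounds by Lemma 3.5. Items travel with their slots. The spill is packed in separate bins by Theorem 3.6.

*Proof of Theorems 1.2, 1.3 and 1.4.* The packing is feasible by (P1), and by (P4) the spill takes $O(\varepsilon V_t+D)$ bins. If there are any slots, (P2) gives $G_t\le D(1+\log_2N_t)$. Therefore
$$6WG_t\le\eta N_t+O\big(WD\log(WD/\eta)\big).$$
Together with (1) and Lemma 3.5, this gives
$$b_t\le|y^t|+O(\varepsilon)V_t+(D/\varepsilon)^{O(k)}.\tag{5}$$
Since $|y^t|\le B'_t$ and $V_t\le B_t$, the bin ratio is $1+O(\varepsilon)$ and the additive term is $\beta=(D/\varepsilon)^{O(k)}$.

An item changes bins only if the slot system reassigns it, its slot moves, or the spill algorithm moves it. So by (P1), (P5), Theorem 3.6 and Lemma 3.5,
$$M\le3k\,\mathrm{Move}(x)+O(\varepsilon^{-3}C).\tag{6}$$

Fix an admissible schedule, and apply Lemma 3.4 to the packings $\tilde y^t$ of Lemma 3.3. Using (5), (6), $V_t\le b_t^*$ and $C\le M^*$, we obtain the inequality of Theorem 1.4 with
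$$\gamma=O(\Lambda L\varepsilon^{-6})=O\big(\varepsilon^{-13}\log(D/\varepsilon)\big).$$
For $r_t=0$ this is the bound on competitive recourse.

It remains to choose the slot system. Theorem 1.3(a) uses $D=O(\varepsilon^{-3}\log2\Delta)$. Theorem 1.2 is a special case, since its assumptions give $\Delta\le\varepsilon^{-2}$.

For Theorem 1.3(b), round each large size down to a multiple of $\varepsilon^3$, and continue to call these items large. The rounded sizes are at least $\varepsilon^2$, and every admissible schedule stays admissible. The second part of Lemma 3.2 gives $D=O(\varepsilon^{-4})$. A bin holds at most $k$ large items, so its true load is at most $1+k\varepsilon^3=1+\varepsilon$. ∎

## Appendix

## A Table of Earlier and New Bounds

Here $C$ is the total cost of the items, and $M^*$ is the least movement of an admissible schedule. Constant factors are omitted.

| Costs | Bins | Additive term | Movement | Reference |
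|---|---|---|---|---|
| Unit | $(\alpha+\varepsilon)\,OPT$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}C$ | [12, 9] |
| Size | $(1+\varepsilon)\,OPT$ | $\varepsilon^{-2}$ | $\varepsilon^{-1}C$ | [12] |
| General | $1.589\,OPT$ | $1$ | $C$ | [12] |
| Unit, concave | $(1+\varepsilon)B_t$ | $O_\varepsilon(1)$ | $\mathrm{poly}(\varepsilon^{-1})\,M^*$ | **Theorem 1.2** |
| General | $(1+\varepsilon)B_t$ | $(\log4\Delta)^{O_\varepsilon(1)}$ | $\mathrm{poly}(\varepsilon^{-1})\log\log4\Delta\cdot M^*$ | **Theorem 1.3(a)** |
| General, capacity $1+\varepsilon$ | $(1+\varepsilon)B_t$ | $O_\varepsilon(1)$ | $\mathrm{poly}(\varepsilon^{-1})\,M^*$ | **Theorem 1.3(b)** |
| Two values (lower bound) | $(1+\varepsilon)B_t$ | any constant | at least $\varepsilon^{-1/4}M^*$ | **Theorem 1.5** |

## B Omitted Proofs of Section 2

*Proof of Lemma 2.1.* All sizes lie strictly between $160Z$ and $226Z$. So a bin holds at most four items, and a full bin holds exactly four.

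Each size is within $4d$ of its leading multiple of $Z$, and $16d<Z$. Hence the leading coefficients in a full bin sum to $800$. Subtracting $200$ from each, we need four numbers from $\{1,5,25,-31\}$ that sum to zero. The only way is to take one of each.

So the bin holds $p_j,q_b,u_{j'},v_\tau$, and it is full exactly when
$$4(j-j')+b+\mathbf 1[j'\in S_i]-\tau=0.$$
The last three terms total at most $2$ in absolute value, so $j=j'$. ∎

*Proof of Theorem 1.5.* We may assume that $\varepsilon$ is sufficiently small.

*The offline cost.* Pair the $p$-items with the $q$-items, and let $x_j$ be the number of items $p_j$ paired with a $q_1$. Any integers $x_j\in[0,N]$ with sum $dN/2$ can be realized. If $\sum_{j\in S_i}x_j=X_i$, then the pairs with $b+\mathbf 1[j\in S_i]$ equal to $0,1,2$ number $X_i$, $dN-2X_i$ and $X_i$. In that case the items of round $i$ complete the pairs to $dN$ full bins.

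The choice $x_j=\frac N2+\frac N{2A}\xi_ih_{ij}$ always serves round $i$. So the budgets are legal, and $M^*\le4dN+d^2N$. By orthogonality, the single choice
$$x_j=\frac N2+\frac N{2A}\sum_i\xi_ih_{ij}$$
serves all rounds, provided that all its entries lie in $[0,N]$. In that case $M^*\le4dN$. By Hoeffding's inequality, the proviso fails with probability at most $2d\,e^{-A^2/(2d)}\le2/d$. Thus $\mathbb E[M^*]\le6dN$.

*The online cost.* For a packing, let $Y_i$ count the items $p_j$ with $j\in S_i$ that share a bin with some $q_1$.

At the peak of round $i$, the algorithm's bins have at most $800Z(\varepsilon dN+\beta)$ units of free space. Sizes are integers, so at most $F=3200Z(\varepsilon dN+\beta)$ items lie in bins that are not full. By Lemma 2.1, a full bin contributes to $Y_i$ exactly when it holds a $v_2$. Therefore $|Y_i-X_i|\le F$ at the peak. Since $\varepsilon dA\to0$ as $\varepsilon\to0$, we have $F\le dN/(8A)$ once $N$ is large.

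The value of $Y_i$ before round $i$ is independent of $\xi_i$. So with probability at least $1/2$ it differs from $X_i$ by at least $dN/(4A)$.

Between two packings, the contribution of a $p$-item to $Y_i$ changes only if that item moves, or a $q_1$ enters or leaves its bin. Each moved item of cost $1$ therefore accounts for a change of at most $6$ in $Y_i$. So the round has expected cost at least $dN/(96A)$.

Summing over rounds, $\mathbb E[M]/\mathbb E[M^*]=\Omega(d/A)=\Omega(\sqrt{d/\log d})=\Omega(\varepsilon^{-1/4})$. Hence some choice of signs gives this ratio. ∎

## C Omitted Proofs of Section 3

### C.1 Maintaining the Slot System

*Proof of Lemma 3.2.* We use one stack for the small items. For the large items we use either the at most $2+\log_2\Delta$ cost classes, or one stack per size. We check each part separately and add the bounds.

**A cost class.** Properties (P1) and (P3) hold by construction, and there are at most $\varepsilon^{-3}$ groups.

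Between rebuilds, the class has at most $\varepsilon^3n$ items in the spill, and its free counts total at most $2\varepsilon^3n+1$. Its present items have total size at least $(1-\varepsilon^3)n\varepsilon^2$. This gives (P4).

A rebuild after $u>\varepsilon^3n$ updates involves $O(u/\varepsilon^3)$ items and slots, each of cost or weight at most $2^j$. Each of the $u$ updated items costs more than $2^{j-1}$. This gives (P5).

**A stack.** In both uses of the construction,
$$\ell_e\le1,\qquad(1-\varepsilon)\sigma\ell_e\le s_e\le\sigma\ell_e,\qquad c_e\le\rho_e\ell_e\le2c_e.$$

*Rebuilds.* A rebuild at $\rho$ clears all stale items of density at most $\rho$, and creates none. So the loop ends. The sum of $\rho_e\ell_e$ over its pushes is at most $K_\rho<\rho U_\rho/\varepsilon$, plus the same sum over the waiting items that it clears. Each item becomes stale at most twice. Hence
$$\sum_{\text{pushes}}\rho_e\ell_e=O(C/\varepsilon).\tag{7}$$
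When the loop ends, the total stale length is
$$\sum_\rho U_\rho\ \le\ \varepsilon\sum_{e\text{ in the stack}}\ell_e\sum_{\rho\ge\rho_e}\frac{\rho_e}{\rho}\ =\ 2\varepsilon S.\tag{8}$$
In particular, present items make up at least half of the stack's length, so $\sigma S=O(V)$, where $V$ is the total size of the present items handled by this stack.

*(P1).* By induction, whenever a stack item $e$ starts in layer $i\ge2$, that layer has a live group of weight at least $2\rho_e$. Indeed, rule 1 fires only if no earlier stack item starts in the layer, because such an item would be at least as dense as the new one. Rule 2 fires only if no stack item starts in the layer.

The items starting in one unit interval have total length at most $2$, so their cost is at most the group's weight. If they are small, all but the last have total length less than $1$, so their total size is at most $(1-\varepsilon)\varepsilon+\varepsilon^2=\varepsilon$. If they are large, there is at most one.

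*(P2).* Only $O(1/\varepsilon)$ layers have $n_i\in[2^j,2^{j+1})$.

*(P3).* While a group $g$ of layer $i$ lives, we have $S\ge a_{i-1}$. So no item meeting layer $i-2$ is popped during its life. These items precede the one that created $g$, and hence have density at least $w_g/2$. Summing over live groups,
$$\sum_g m(e,g)\le(1-\varepsilon)\ell_e,\qquad\sum_g m(e,g)w_g\le2\rho_e\ell_e\le4c_e.$$
A large item has integer endpoints and length one, so it meets only one layer. This gives (P3).

*(P4).* We have $n_{i-2}\le n_i\le(1+\varepsilon)^2n_{i-2}+1\le(1+4\varepsilon)n_{i-2}$. If layer $i$ has a live group, then the stack covers layer $i-2$. The free count of this group is thus at most $5\varepsilon n_{i-2}$ plus the length of the ghosts in layer $i-2$. By (8), the free counts total at most $7\varepsilon S$.

The spilled items have total length at most $2\varepsilon S+a_2+1$. Multiplying by $\sigma$, both quantities in (P4) are $O(\varepsilon V+1/\varepsilon)$.

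*(P5).* Items are assigned only when they arrive or are pushed, so (7) bounds the cost of assignments.

To bound the weight of the groups, fix $i\ge2$ and a maximal period during which $S\ge a_{i-1}$. The weights of the groups born for layer $i$ in this period at least double each time. So their total $\sum_g w_gn_g$ is at most $4\rho n_i$, where $\rho$ is the density of the item that created the last one.

At that moment, the items starting in layer $i-1$ have total length at least $n_{i-1}-1=\Omega(n_i)$ and density at least $\rho$. All of them were pushed during this period. Charge $O(\rho_e\ell_e)$ to each of these pushes. No push is charged twice, so (7) gives (P5). ∎

### C.2 Following an Offline Schedule

*Proof of Lemma 3.3.* **From bins to vectors.** Let $Q$ be a multiset of slots of total size at most $1$. List it in the fixed order, and cut the list between any two consecutive labels that are not close. The parts are valid words. Let $\chi(Q)$ be the sum of the unit vectors of all nonempty prefixes of all parts.

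This vector satisfies the prefix inequalities, and $|\chi(Q)|$ is at most one plus the number of cuts. Each slot contributes one unit to a coordinate of its own group, and that coordinate is determined by the slot and those before it. Consequently:

$(*)$ *If $Q$ and $Q'$ have the same slots from all groups before $g$, then $\|\chi(Q)-\chi(Q')\|\le2kw_g$.*

Let $\chi_g=\chi(Q)/\lfloor1/s_g\rfloor$, where $Q$ consists of $\lfloor1/s_g\rfloor$ slots of $g$. This vector has total mass one, all on coordinates of $g$, and $|\chi_g|\le2s_g$.

**The packing $\tilde y^t$.** Consider a bin of the schedule at time $t$. For each item $e$ in it and each live group $g$ that $e$ backs, the bin holds a *piece* of $g$ of mass $m(e,g)$. We turn the pieces into slots by independent random choices.

- A piece of a large group, of mass $m$, yields a slot of that group with probability $m$.
- Lay the pieces of small groups end to end, in the fixed order, on an interval $[0,\mu)$. By (P3), $\varepsilon\mu$ is at most the total size of the bin's small items. For each integer $i\ge0$, pick a uniform point in $[i,i+1)$. If it hits a piece, it yields a slot of that piece's group.

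Set aside the slot obtained from $[0,1)$, if any, and let $Q$ be the remaining slots. At most $\mu$ of them are small. So, by (P3), $Q$ always has total size at most $1$.

The bin contributes the expectation of $\chi(Q)+\chi_{g_0}$, where $g_0$ is the group of the slot set aside. The second term is zero if there is no such slot. Let $\tilde y^t$ be the sum of the contributions of all bins, plus $\sum_g f_g\chi_g$. Each piece yields as many slots in expectation as its mass, so group $g$ has total mass $n_g$. Thus $\tilde y^t$ is a fractional packing.

**Number of bins.** Each cut is adjacent to a slot whose label $(j,\cdot)$ satisfies $2^{j+1}\le N_t/2^\lambda$. By (P2), the groups with such labels have at most $2DN_t/2^\lambda\le2\eta N_t$ slots in total. So the expected number of cuts over all bins is at most $4\eta N_t$. Therefore
$$|\tilde y^t|\le(1+2\varepsilon)b^*_t+4\eta N_t+2\sum_g f_gs_g .$$
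The claimed bound follows from (1), (P4) and $V_t\le b^*_t$.

**Movement.** An *elementary change* removes a piece of $g$ of mass $m$ from a bin and adds $m$ to $f_g$, or does the reverse. We claim that it changes the vector by $O(\varepsilon^{-3}mw_g)$ in norm. By symmetry, consider a removal.

The change in $f_g$ contributes $mw_g$. If $g$ is large, couple the old and new choices so that they differ with probability $m$, by one slot of $g$. Then apply $(*)$.

If $g$ is small, the removal deletes an interval $J$ of length $m$ from the line, and shifts the rest to the left. In the old coordinates, the new interval $[i,i+1)$ is a subset of $[i,i+1+m)$ of measure one. So it shares measure at least $1-m$ with the old interval $[i,i+1)$, and the two agree to the left of $J$.

We can therefore couple the two random points so that they differ with probability at most $m$. When they differ, neither yields a slot of a group before $g$. Only the first $1/\varepsilon$ unit intervals can yield slots, so the outcomes differ with probability at most $m/\varepsilon$. In that event, by $(*)$ and allowing for the slot set aside, the contribution changes by at most $(2k+2)w_g$. This proves the claim.

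To pass from time $t-1$ to time $t$, perform these steps in order:

1. Remove the pieces of all items that move or depart, and all pieces of dying groups.
2. Delete the dying groups, which are now entirely free, and add the new groups as entirely free.
3. Insert all missing pieces.

Throughout, each bin holds a subset of its old pieces or a subset of its new pieces, so the vectors above are defined.

Births, deaths and departures together account for $O(\varepsilon^{-3})\sum_g w_gn_g$. By (P3), each move of an item $e$ in the schedule accounts for $O(\varepsilon^{-3}c_e)$. By (P5) and $C\le M^*$, the total is $O(\varepsilon^{-6}M^*)$. ∎
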